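\documentclass[aip,jcp,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\rh}{\hat{\rho}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\proj}[1]{\lvert #1\rangle\langle #1\rvert}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Sharp limits on additive dissipation in open quantum networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a quantum network coupled to several thermal reservoirs can be described by an additive master equation, i.e.\ one with a separate generator for each reservoir. The generators need not be of Lindblad form and may treat their own reservoir to all orders in the coupling $\Gamma$. We require only that their sum is of order $\Gamma$ and contains the golden-rule rates. For any non-degenerate, relaxing network of free fermions in which two wide-band reservoirs share an eigenmode, we prove that every such equation has a steady-state error of first order in $\Gamma$. The same obstruction is established for interacting networks, in equilibrium and under weak injection against an empty drain. Conversely, for free fermions an additive Lindblad equation reproduces the exact correlation matrix to within a universal constant times $\Gamma/T$, at all times and whatever the size, level spacing or relaxation rate of the network. Non-additivity is therefore an effect of exactly first order in these systems.
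\end{abstract}

\maketitle

\section{Introduction}

Quantum networks in contact with several reservoirs are the basic objects of mesoscopic transport theory and of quantum thermodynamics~\cite{Landi}. They are usually modelled by deriving a generator for each reservoir and adding the results. This rule makes the theory modular, since a reservoir can be characterised once and then combined with any other. It is justified at second order in the system-reservoir Hamiltonian~\cite{Kolodynski}, while examples of its failure are known for strong or structured noise~\cite{Kolodynski,Chan,Giusteri,Maguire}.

Mitchison and Plenio~\cite{MP} argued that additivity also fails for weak and unstructured noise. For two fermionic modes between two reservoirs, they split the asymptotic generator into two thermalising Lindblad terms and an interference term, and they conjectured that larger networks behave similarly. However, this conclusion depends on what is accepted as a single-bath generator. If pieces that are not of Lindblad form are allowed, the interference term is reproduced to leading order by the Redfield equation, which is additive. It has thus remained unclear whether a better choice of generators could remove the discrepancy, and how large the discrepancy can be in an extended system.

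Here, we answer both questions. We show that no choice of single-bath generators that is correct at the golden-rule level can reduce the steady-state error below first order in the coupling rate $\Gamma$. This holds for free-fermion networks of any size and geometry with wide-band reservoirs, and it is visible in arbitrarily small windows of the reservoir parameters. We extend the obstruction to arbitrary number-conserving interactions in two regimes. We then prove a matching upper bound for free fermions, with constants that are pure numbers.

Several limitations of master equations are already known. Generators truncated at second order miss the $O(\Gamma)$ correction to the populations~\cite{Fleming}, and Lindblad form is in tension with correct coherences and local conservation laws~\cite{Tupkary,Sarma}. The first limitation can be lifted by going to higher orders, and the second by giving up complete positivity. Indeed, the equilibrium correction can be built into a master equation~\cite{Becker,Pei}, and Markovian equations with an exponentially small residual exist~\cite{Agerskov}. It is also well known that fourth-order transport kernels contain cross terms between leads~\cite{Leijnse}. A cross term in one particular generator does not settle our question, because many generators share the same steady state. Our lower bounds concern the state itself, and they allow both higher orders and non-positive generators.

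Our upper bound belongs to a second line of work, on error estimates that do not grow with time. Such estimates exist for the secular equation~\cite{Merkli}, for steady states of the universal Lindblad equation~\cite{NathanSS}, and for other non-secular equations~\cite{Ikeuchi26,Pei}. The closest result is that of Pei and Chen~\cite{Pei}, who obtain a time-uniform $O(\Gamma)$ error for a fixed system under a rapid-mixing assumption. These works cover interacting systems, but their constants depend on the system, in particular on its relaxation rate. A size-independent estimate has been obtained under an assumption of accelerated decay~\cite{Ikeuchi25}. For free fermions we need no assumption on the size, the spectrum or the relaxation of the network.

We proceed in the following order. Section~\ref{sec_prelim} defines additivity and illustrates the mechanism with a single mode. Section~\ref{sec_model} recalls the exact solution for quadratic networks. The lower bounds are presented in Section~\ref{sec_lower} and the upper bounds in Section~\ref{sec_upper}. Section~\ref{sec_conclusion} contains our conclusions, and the longer derivations are collected in the appendices.

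\section{Preliminaries}
\label{sec_prelim}

Consider a finite network $S$, with Hamiltonian $\hat H_S$ and particle number $\hat N_S$, coupled to independent reservoirs $B_\alpha$. Each reservoir has an inverse temperature $0<\beta_\alpha<\infty$, a chemical potential $\mu_\alpha$ and a Fermi function $f_\alpha(\omega)$ (we set $\hbar=k_B=1$). All spectral densities carry a common factor $\epsilon$, so that the dissipation rates are of order $\epsilon$. The remaining data specifying $B_\alpha$ and its coupling are called its \textit{setting} $b_\alpha$. The exact stationary state of $S$ is denoted $\rh$. We write $\norm{\cdot}$ for the operator norm, and $\norm{\cdot}_1$ for the trace norm and the norm that it induces on superoperators.

An \textit{additive model} assigns to each reservoir a linear superoperator $\LL_\alpha$. This may depend in any way on $\hat H_S$, $\epsilon$ and $b_\alpha$, but not on the settings of the other reservoirs. The model's prediction for the steady state is any unit-trace solution $\hat\sigma$ of
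\begin{equation}
\label{model}
-\ii[\hat H_S,\hat\sigma]+\LL\hat\sigma=0,\qquad \LL=\sum_\alpha\LL_\alpha .
\end{equation}
Lamb shifts are included in $\LL_\alpha$, and no positivity, locality or fixed-point property is imposed. Equation~\eqref{model} also covers time-dependent generators that have a long-time limit, and sums of integrable memory kernels, for which $\LL_\alpha$ is the time integral of the kernel. At a single setting the condition is empty, since the entire generator could be assigned to one reservoir. Additivity must therefore be tested by comparing several settings.

Let $\PP$ project onto the diagonal in a joint eigenbasis of $\hat H_S$ and $\hat N_S$, and let $\QQ=1-\PP$. For a quadratic network we use the Fock basis of the eigenmodes. Let $\epsilon\RR=\epsilon\sum_\alpha\RR_\alpha$ be the golden-rule rate matrix for the populations. We call a model \textit{consistent} if, at each setting considered and as $\epsilon\to0$,
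\begin{equation}
\label{consistent}
\norm{\LL}_1\le K\epsilon,\qquad \PP\LL\PP=\epsilon\RR+o(\epsilon),
\end{equation}
for some constant $K$. The global Lindblad, Redfield and universal Lindblad equations are consistent, and they remain so after adding arbitrary $O(\epsilon^2)$ corrections. Apart from the norm bound, all matrix elements of $\LL$ that involve coherences are free.

The origin of non-additivity can be seen in a single mode of energy $E$, coupled to two identical wide-band reservoirs with rate $\Gamma/2$ each. The exact occupation for total width $\Gamma$ is (see Section~\ref{sec_model})
\begin{equation}
\label{single}
n(\Gamma)=f(E)+\frac{\beta\Gamma}{4\pi^2}\sum_{l=0}^\infty\frac{(2l+1)y}{[(l+\frac12)^2+y^2]^2}+O(\Gamma^2),
\end{equation}
where $y=\beta(E-\mu)/2\pi$. An additive model in which each bath relaxes the mode has the form $\partial_tn=\sum_\alpha\gamma_\alpha(n_\alpha-n)$ with $\gamma_\alpha>0$. Its two-bath prediction is a weighted average of its one-bath predictions. The true deviation from $f(E)$, on the other hand, doubles when the second bath is attached. One of the three predictions must therefore be wrong by at least $|n(\Gamma)-n(\Gamma/2)|/2$. For $y=0.3$ the first two terms of the sum already exceed $4\pi^2/15$, so that
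\begin{equation}
\label{sixty}
\text{error}>\beta\Gamma/60
\end{equation}
for small $\beta\Gamma$. Thus, \textit{additive generators average the corrections due to level broadening, whereas real reservoirs accumulate them}.

In a network this argument is insufficient. The steady state has coherences of order $\epsilon$, which a generator of order $\epsilon$ can feed back into the populations. The sum in Eq.~\eqref{model} then produces its own cross terms between the baths, at exactly the order in question. We shall prove that they can never imitate the true ones.

\section{Exactly solvable model}
\label{sec_model}

\subsection{Description of the model}

We take $N$ fermionic modes with $\hat H_S=\sum_{jk}h_{jk}\hat c_j^\dagger\hat c_k$. They are coupled to free reservoir modes $\hat a_{q\alpha}$ of frequency $\omega_q$ by $\sum_{jq\alpha}(\tau^\alpha_{jq}\hat c^\dagger_j\hat a_{q\alpha}+\mathrm{h.c.})$. The reservoirs are wide-band,
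\begin{equation}
2\pi\sum_q\tau^\alpha_{jq}\tau^{\alpha*}_{kq}\,\delta(\omega-\omega_q)=\epsilon\,\Gamma^\alpha_{jk},
\end{equation}
where $\m\Gamma_\alpha=(\Gamma^\alpha_{jk})$ are arbitrary positive semi-definite matrices. We set $\m\Gamma=\sum_\alpha\m\Gamma_\alpha$, and we work in an eigenbasis of $\m h$, with eigenvalues $E_j$. The initial state is a product, and it commutes with $\hat N_S$. We call the network \textit{relaxing} if no eigenvector of $\m h$ is annihilated by $\m\Gamma$. The model of Ref.~\onlinecite{MP} is, in the wide-band limit, an instance with $N=2$.

\subsection{Formal solution}

The solution is known~\cite{Jin,Ribeiro,Dhar}, and Appendix~\ref{app_solution} derives the form that we need. Define
\begin{equation}
\m A=\m h-\tfrac{\ii}{2}\epsilon\m\Gamma,\quad \m U(t)=\ee^{-\ii\m At},\quad \m G(\omega)=(\omega-\m A)^{-1}.
\end{equation}
The correlation matrix $C_{jk}=\langle\hat c_k^\dagger\hat c_j\rangle$ is
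\begin{equation}
\label{Ct}
\m C(t)=\m U\m C(0)\m U^\dagger+\epsilon\sum_\alpha\int\frac{\dd\omega}{2\pi}f_\alpha\,\m Y_t\m\Gamma_\alpha\m Y_t^\dagger,
\end{equation}
where $\m Y_t=[1-\ee^{\ii\omega t}\m U(t)]\m G(\omega)$. A relaxing network has $\m U(t)\to0$ and approaches a unique Gaussian state. Its correlation matrix solves
\begin{equation}
\label{Lyap}
\ii[\m h,\m C]+\frac\epsilon2\{\m\Gamma,\m C\}=\epsilon\sum_\alpha\left[\phi_\alpha(\m A)\m\Gamma_\alpha+\mathrm{h.c.}\right],
\end{equation}
where, in terms of the digamma function $\psi$,
\begin{equation}
\label{phi}
\phi_\alpha(z)=\frac14+\frac{\ii}{2\pi}\,\psi\!\left(\frac12+\frac{\ii\beta_\alpha(z-\mu_\alpha)}{2\pi}\right).
\end{equation}
For real $E$ we have $2\Re\phi_\alpha(E)=f_\alpha(E)$. For one mode, Eq.~\eqref{Lyap} gives $n=2\Re\phi(E-\ii\Gamma/2)$ and hence Eq.~\eqref{single}.

\subsection{Master equation}

To any two Hermitian matrices $\m\Lambda^\pm$ we associate the dissipator
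\begin{align}
\label{diss}
\LL\rh=\sum_{jk}\Big[&\Lambda^+_{jk}\big(\hat c_j^\dagger\rh\hat c_k-\tfrac12\{\hat c_k\hat c_j^\dagger,\rh\}\big)\notag\\
+&\Lambda^-_{jk}\big(\hat c_k\rh\hat c_j^\dagger-\tfrac12\{\hat c_j^\dagger\hat c_k,\rh\}\big)\Big],
\end{align}
which is of Lindblad form if $\m\Lambda^\pm\ge0$. It leads to
\begin{equation}
\label{Ceom}
\partial_t\m C=-\ii[\m h,\m C]-\tfrac12\{\m\Lambda^++\m\Lambda^-,\m C\}+\m\Lambda^+ .
\end{equation}
The exact asymptotic generator has $\m\Lambda^+$ equal to the right-hand side of Eq.~\eqref{Lyap}, and $\m\Lambda^-=\epsilon\m\Gamma-\m\Lambda^+$. The interference term of Ref.~\onlinecite{MP} comes from the off-diagonal elements of these matrices. Replacing $\phi_\alpha(\m A)$ by $\phi_\alpha(\m h)$ changes them only by $O(\epsilon^2)$, and it yields the additive Redfield model
\begin{equation}
\label{Redfield}
\m\Lambda^+_\alpha=\epsilon\left[\phi_\alpha(\m h)\m\Gamma_\alpha+\mathrm{h.c.}\right],\quad\m\Lambda^-_\alpha=\epsilon\m\Gamma_\alpha-\m\Lambda_\alpha^+ .
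\end{equation}
An obstruction to all additive models must therefore be sought at the next order.

\subsection{Weak-coupling expansion}

Suppose that the network is relaxing and that the $E_j$ are distinct. Then $\m C=\mathrm{diag}[n_j]+\epsilon\m C^{(1)}+O(\epsilon^2)$ in the steady state, with $n_j=\sum_\alpha\Gamma^\alpha_{jj}f_\alpha(E_j)/\Gamma_{jj}$. For $j\ne k$,
\begin{align}
\label{Coff}
\ii(E_j-E_k)C^{(1)}_{jk}={}&\sum_\alpha\Gamma^\alpha_{jk}\left[\phi_\alpha(E_j)+\phi_\alpha(E_k)^*\right]\notag\\
&-\tfrac12\Gamma_{jk}(n_j+n_k),
\end{align}
while the populations are corrected by
\begin{align}
\label{Cdiag}
C^{(1)}_{jj}={}&\sum_\alpha\Gamma^\alpha_{jj}\,\Im\phi_\alpha'(E_j)-\sum_{k\neq j}\Re\frac{\Gamma_{jk}C^{(1)}_{kj}}{\Gamma_{jj}}\notag\\
&+\sum_{\alpha}\sum_{k\ne j}\Im\left[\frac{\Gamma_{jk}\Gamma^\alpha_{kj}}{\Gamma_{jj}}\,\frac{\phi_\alpha(E_j)-\phi_\alpha(E_k)}{E_j-E_k}\right].
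\end{align}
The derivative $\phi'_\alpha$, which describes level broadening, appears in the populations but not in the coherences. This is the property that we exploit.

\section{Non-additivity of the steady state}
\label{sec_lower}

\subsection{A witness of non-additivity}

Let the settings $b$ of $B_L$ and $b'$ of $B_R$ each range over a finite set, with any other reservoirs held fixed. Suppose that on this grid $\rh=\rh^{(0)}+\epsilon\rh^{(1)}+O(\epsilon^2)$. We seek non-zero weight vectors $p_b$ and $q_{b'}$, independent of $\epsilon$, such that
\begin{equation}
\label{weights}
\sum_bp_b\hat X(b,b')=0=\sum_{b'}q_{b'}\hat X(b,b')
\end{equation}
for both $\hat X=\rh^{(0)}$ and $\hat X=\QQ\rh^{(1)}$, and for every value of the free index. Given such weights, define
\begin{equation}
\hat\Xi=\sum_{b,b'}p_bq_{b'}\,\RR\PP\rh^{(1)},\qquad c=\frac{\norm{\hat\Xi}_1}{\sum_{b,b'}|p_bq_{b'}|}.
\end{equation}
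These quantities refer only to the microscopic system. We claim that \textit{every consistent additive model obeys}
\begin{equation}
\label{barrier}
\liminf_{\epsilon\to0}\,\frac1\epsilon\max_{b,b'}\norm{\hat\sigma-\rh}_1\ge\frac cK .
\end{equation}

To see this, apply $\PP$ to Eq.~\eqref{model}, which gives $\PP\LL\hat\sigma=0$. Therefore
\begin{equation}
\label{w1}
\Big\lVert\sum_{b,b'}p_bq_{b'}\PP\LL\rh\Big\rVert_1\le K\epsilon\sum_{b,b'}|p_bq_{b'}|\,\max_{b,b'}\norm{\hat\sigma-\rh}_1 .
\end{equation}
Each term of $\LL$ is independent of $b$ or of $b'$. Equation~\eqref{weights} thus implies $\sum p_bq_{b'}\LL\hat X=0$ exactly, for both choices of $\hat X$. Only $\PP\rh^{(1)}$ and the remainder survive, and Eq.~\eqref{consistent} gives
\begin{align}
\sum_{b,b'}p_bq_{b'}\PP\LL\rh&=\epsilon\sum_{b,b'}p_bq_{b'}\PP\LL\PP\rh^{(1)}+O(\epsilon^3)\notag\\
&=\epsilon^2\,\hat\Xi+o(\epsilon^2).
\end{align}
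Comparison with Eq.~\eqref{w1} proves the claim. It remains to find weights for which $\hat\Xi\neq0$.

\subsection{Quadratic networks}

We allow the strength of the right contact to vary, by replacing $\m\Gamma_R$ with $x\m\Gamma_R$ for $x>0$. The temperatures are fixed and arbitrary.

\textit{Result 1. Consider a relaxing network with distinct $E_j$, in which some eigenmode, say $j=1$, has $\Gamma^L_{11}\Gamma^R_{11}>0$. Then every non-empty open set of parameters $(\mu_L,\mu_R,x)$ contains a finite grid on which Eq.~\eqref{barrier} holds with $c>0$. The grid and $c$ do not depend on the model.}

The weights are constructed in Appendix~\ref{app_weights}, in two steps. As functions of complex $\mu_L$, the operators $\rh^{(0)}$ and $\QQ\rh^{(1)}$ have only simple poles, whereas $\phi_L'(E_1)$ has double poles. This provides weights $p_b$ that isolate the broadening term. Next, the same operators stay bounded when $B_R$ is emptied and $x\to\infty$, whereas the level width grows like $x$. This provides weights $q_{b'}$ that isolate the part of the width due to $B_R$. The outcome is
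\begin{equation}
\label{XiValue}
\Tr[\hat c_1^\dagger\hat c_1\hat\Xi]=-\Gamma^L_{11}\Gamma^R_{11}.
\end{equation}

The condition of a shared eigenmode cannot be dropped. If each eigenmode couples to one reservoir only, then $\m A$ is block diagonal and the exact generator is additive. Result~1 therefore gives a complete criterion for non-degenerate, relaxing networks. It applies at any bias, and it includes the wide-band dimer of Ref.~\onlinecite{MP} for any non-zero hopping.

\subsection{Interacting networks}

Now let $\hat H_S$ be any Hamiltonian that commutes with $\hat N_S$. We treat two regimes in which the exact state can be controlled, and give the proofs in Appendix~\ref{app_interacting}.

First, take two reservoirs with equal $\beta$ and $\mu$, and let $\rh$ be the reduction of the global Gibbs state. Reservoir $B_\alpha$ couples through $\sum_q(\tau_q^\alpha\hat s_\alpha^\dagger\hat a_{q\alpha}+\mathrm{h.c.})$, where $\hat s_\alpha\ne0$ is a linear combination of the $\hat c_j$. Its spectral density $\epsilon\JJ_\alpha(\omega)=\sum_q|\tau^\alpha_q|^2\delta(\omega-\omega_q)$ is continuous, compactly supported and not identically zero.

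\textit{Result 2. Suppose that $\hat H_S$ is non-degenerate at each particle number, and that $\RR_R$ has a unique stationary state. Then there are arbitrarily small deformations $u$ and $v$ such that Eq.~\eqref{barrier} holds with $c>0$ on the four settings $\{\JJ_L,\JJ_L+u\}\times\{\JJ_R,\JJ_R+v\}$.}

Non-additivity thus requires no current. Moreover, a consistent equation that reproduces the equilibrium state to first order for general spectral densities cannot be additive. In the construction of Ref.~\onlinecite{Pei}, for example, the baths are linked through a common mean-force Hamiltonian.

Second, take two wide-band reservoirs far from equilibrium. Let $B_R$ be empty ($f_R=0$) with coupling $\epsilon\m\Gamma_R$, and let $B_L$ be a weak source with coupling $\eta\m\Gamma_L$. Starting from the vacuum $\lvert0\rangle$, define the response $\hat\chi=\lim_{t\to\infty}\partial_\eta\rh(t)|_{\eta=0}$. Consider a model in which $\LL_R$ obeys Eq.~\eqref{consistent} and annihilates the vacuum, while $\LL_L=\eta\mathcal M+o(\eta)$ with $\PP\mathcal M\PP=\RR_L$. Its response $\hat\chi'$ solves
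\begin{equation}
\label{response}
-\ii[\hat H_S,\hat\chi']+\LL_R\hat\chi'+\mathcal M\proj0=0 .
\end{equation}

\textit{Result 3. Suppose that the one-particle levels of $\hat H_S$ are distinct, that all of them couple to $B_R$, and that $\m\Gamma_L\ne0$. Then every open interval contains a finite set of values of $\mu_L$ on which $\liminf_{\epsilon\to0}\max\norm{\hat\chi'-\hat\chi}_1\ge c/K$, with $c>0$ independent of the model.}

The error in the state is $\eta(\hat\chi'-\hat\chi)$ to linear order, which is again of first order in the coupling.

\section{Optimal additive master equations}
\label{sec_upper}

Since additive models make an error for each shared mode, one might fear that the errors accumulate in a large network, or that slowly relaxing modes amplify them. For wide-band quadratic networks, the correlation matrix suffers from neither effect. In this section we set $\epsilon=1$ and define
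\begin{equation}
\beta=\max_\alpha\beta_\alpha,\qquad\kappa=\beta\sum_\alpha\norm{\m\Gamma_\alpha}.
\end{equation}
Besides the Redfield model~\eqref{Redfield}, consider the additive Lindblad model
\begin{equation}
\label{PERL}
\m\Lambda^\pm_\alpha=u_{\alpha\pm}(\m h)\,\m\Gamma_\alpha\,u_{\alpha\pm}(\m h),
\end{equation}
where $u_{\alpha+}=\sqrt{f_\alpha}$ and $u_{\alpha-}=\sqrt{1-f_\alpha}$. This is the equation proposed by Kir\v sanskas, Francki\'e and Wacker~\cite{Kirsanskas}, which is also the dissipative part of the equations derived in Refs.~\onlinecite{Nathan,Davidovic}. We include no Lamb shift. The solutions of the two models are denoted $\m C_{\rm Red}$ and $\m C_{\rm Lin}$.

\textit{Result 4. For every $N$, every $\m h$, all couplings $\m\Gamma_\alpha$ and every common initial state,}
\begin{equation}
\label{allTime}
\sup_{t\ge0}\norm{\m C_{\rm Lin}(t)-\m C(t)}\le17\kappa .
\end{equation}
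\textit{If the network is relaxing, the steady states obey}
\begin{equation}
\label{steady}
\norm{\m C_{\rm Lin}-\m C}\le3\kappa,\qquad\norm{\m C_{\rm Red}-\m C}\le\frac{\beta\norm{\m\Gamma}}8 .
\end{equation}

The proofs are in Appendices~\ref{app_Redfield} and~\ref{app_Lindblad}. They replace the usual appeal to a relaxation gap by the identity
\begin{equation}
\label{escape}
\int_0^\infty\dd t\,\m U(t)\m\Gamma\m U^\dagger(t)=\int\frac{\dd\omega}{2\pi}\m G\m\Gamma\m G^\dagger=1,
\end{equation}
which follows for a relaxing network from $\partial_t(\m U\m U^\dagger)=-\m U\m\Gamma\m U^\dagger$. Errors are generated only at the contacts, and Eq.~\eqref{escape} limits the total time that a particle spends there, however long it remains in the network. Estimates of this type go back to Kato's theory of smooth perturbations~\cite{Kato}.

For a fixed network, a Gaussian state is a polynomial in $\m C$. Equation~\eqref{steady} then gives a trace-norm error $O(\epsilon)$, so the order in Result~1 is attained. The worst case over all networks is also fixed up to a numerical factor. Among additive models in which each bath relaxes a single mode, Eqs.~\eqref{sixty} and~\eqref{steady} show that \textit{the best possible worst-case error in the stationary correlation matrix lies between $\beta\norm{\m\Gamma}/60$ and $\beta\norm{\m\Gamma}/8$} when $\beta\norm{\m\Gamma}$ is small.

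\section{Conclusion}
\label{sec_conclusion}

We have shown that non-additivity is a property of the steady states of open networks, which does not depend on how a generator is decomposed. It occurs in every non-degenerate, relaxing quadratic network in which two wide-band reservoirs share a mode, and it persists in the presence of interactions. Its cause is that each reservoir broadens the levels into which the others inject particles. Improving the single-bath generators, even by computing them exactly, cannot change the order of the error. On the other hand, a simple additive Lindblad equation already attains this order, uniformly in time and across the regimes of the local and global approaches.

Some questions remain open. The constant $c$ in Results~1--3 depends on the network and on the chosen settings, and we have an explicit numerical lower bound only for a single mode. For interacting networks we have not treated a finite bias with comparable couplings. Result~4 concerns free fermions and wide-band reservoirs, and it bounds the correlation matrix rather than the trace distance of the entire many-body state. It would be interesting to know whether an analogue of Eq.~\eqref{escape} can remove the mixing assumptions from error bounds for interacting systems.

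\appendix
\section*{Appendices}

\section{Exact solution and its expansion}
\label{app_solution}

Eliminating the reservoir operators gives $\partial_t\hat{\mathbf c}=-\ii\m A\hat{\mathbf c}-\ii\hat{\boldsymbol\xi}(t)$. The noise is Gaussian, with
\begin{equation}
\langle\hat\xi_k^\dagger(s')\hat\xi_j(s)\rangle=\epsilon\sum_\alpha\Gamma^\alpha_{jk}\int\frac{\dd\omega}{2\pi}f_\alpha(\omega)\ee^{-\ii\omega(s-s')}.
\end{equation}
Integration yields Eq.~\eqref{Ct}, since $\m Y_t=-\ii\int_0^t\dd s\,\ee^{\ii\omega s}\m U(s)$. For a relaxing network $\m Y_t\to\m G$. Using $\m A\m G=\omega\m G-1$, we find in this limit
\begin{equation}
\ii(\m A\m C-\m C\m A^\dagger)=\epsilon\sum_\alpha\int\frac{\dd\omega}{2\pi}f_\alpha\left(\ii\m G\m\Gamma_\alpha+\mathrm{h.c.}\right).
\end{equation}
This is Eq.~\eqref{Lyap} with
\begin{equation}
\phi_\alpha(z)=\frac{\ii}{2\pi}\int\dd\omega\,f_\alpha(\omega)\left[\frac1{\omega-z}-\frac\omega{1+\omega^2}\right]
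\end{equation}
for $\Im z<0$, because imaginary constants in $\phi_\alpha$ cancel against the Hermitian conjugate. The Fourier transform $\int\frac{\dd\omega}{2\pi}f_\alpha\ee^{\ii\omega t}$ equals $\frac12\delta(t)+k_\alpha(t)$, where
\begin{equation}
\label{kernel}
k_\alpha(t)=\frac{-\ii\,\ee^{\ii\mu_\alpha t}}{2\beta_\alpha\sinh(\pi t/\beta_\alpha)},\qquad\int_0^\infty\dd t\,t|k_\alpha|=\frac{\beta_\alpha}8 .
\end{equation}
Hence, up to an imaginary constant,
\begin{equation}
\label{phiTime}
\phi_\alpha(z)=\frac14+\int_0^\infty\dd t\,k_\alpha(t)\left(\ee^{-\ii zt}-\ee^{-\ii\mu_\alpha t}\right).
\end{equation}
This agrees with Eq.~\eqref{phi} by the formula $\psi(\frac12+a)-\psi(\frac12)=\int_0^\infty\dd s\,(1-\ee^{-as})/[2\sinh(s/2)]$.

To expand in $\epsilon$, divide the diagonal components of Eq.~\eqref{Lyap} by $\epsilon$. The resulting linear system is analytic in $\epsilon$. It is invertible at $\epsilon=0$, since $E_j\neq E_k$ and $\Gamma_{jj}>0$, so its solution is also analytic. To first order, $\phi(\m A)-\phi(\m h)$ has the elements
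\begin{equation}
-\frac{\ii\epsilon}2\,\Gamma_{jk}\frac{\phi(E_j)-\phi(E_k)}{E_j-E_k},
\end{equation}
where the quotient means $\phi'(E_j)$ for $j=k$. Matching powers of $\epsilon$ gives $n_j$ and Eqs.~\eqref{Coff} and~\eqref{Cdiag}.

By Wick's theorem, $\rh$ is a polynomial in the elements of $\m C$. Write $\hat n_j=\hat c_j^\dagger\hat c_j$ and $\hat r_j=n_j\hat n_j+(1-n_j)(1-\hat n_j)$. Then
\begin{equation}
\label{rhoExp}
\rh^{(0)}=\prod_j\hat r_j,\qquad\QQ\rh^{(1)}=\sum_{j\ne k}C^{(1)}_{jk}\,\hat c_j^\dagger\hat c_k\prod_{l\neq j,k}\hat r_l ,
\end{equation}
together with $\Tr\rh^{(1)}=0$ and $\Tr[\hat n_j\PP\rh^{(1)}]=C^{(1)}_{jj}$.

\section{Construction of the weights}
\label{app_weights}

Here we prove Result~1. We use the following elementary fact twice. Let $\mathcal V$ be a finite-dimensional space of real-analytic functions on a connected open domain, and let $g\notin\mathcal V$ be real-analytic there. Then any non-empty open subset contains finitely many points $z_i$, with weights $w_i$, such that $\sum_iw_iF(z_i)=0$ for all $F\in\mathcal V$ and $\sum_iw_ig(z_i)=1$. Indeed, no non-zero element of $\mathcal V\oplus\mathbb Cg$ vanishes on the subset, so the point evaluations there span the dual space.

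The given open set contains the product of an interval of $\mu_L$ and a rectangle of $(\mu_R,x)$. We first regard all quantities as functions of $\mu_L$. Let $\mathcal V$ be spanned by the $3^N$ products
\begin{equation}
\prod_{j=1}^Nv_j,\qquad v_j\in\{1,\ \phi_L(E_j),\ \phi_L(E_j)^*\}.
\end{equation}
Recall that $f_L(E_j)=\phi_L(E_j)+\phi_L(E_j)^*$. By Eqs.~\eqref{Coff} and~\eqref{rhoExp}, every matrix element of $\rh^{(0)}$ and $\QQ\rh^{(1)}$ belongs to $\mathcal V$, for all $\mu_R$ and $x$. By Eq.~\eqref{Cdiag}, so does $C^{(1)}_{11}-\Gamma^L_{11}g$, where $g=\Im\phi_L'(E_1)$.

Each $v_j$ continues from the real axis to a meromorphic function of $\mu_L$. Its poles are simple and lie on the line $\Re\mu_L=E_j$. These lines are distinct, so the elements of $\mathcal V$ have only simple poles. In contrast, the continuation of $g$ has double poles at $\mu_L=E_1\pm\ii\pi/\beta_L$. Hence $g\notin\mathcal V$. We obtain points $\mu_b$ in the interval and weights $p_b$ which satisfy the first of Eqs.~\eqref{weights}, and for which
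\begin{equation}
\label{pC}
\sum_bp_bC^{(1)}_{11}=\Gamma^L_{11}
\end{equation}
for all $\mu_R$ and $x$.

Next, let $\mathcal V'$ be spanned by the matrix elements of $\rh^{(0)}$ and $\QQ\rh^{(1)}$ at the points $\mu_L=\mu_b$, regarded as functions of $(\mu_R,x)\in\mathbb R\times(0,\infty)$. This is a finite-dimensional space of real-analytic functions. It contains the constants, because $\Tr\rh^{(0)}=1$.

Let $\mu_R\to-\infty$ at fixed $x$. Then $f_R(E_j)\to0$. Also $\phi_R(E_j)+\phi_R(E_k)^*\to0$, since $\psi(z)=\ln z+O(1/z)$. After this limit, the only term of Eq.~\eqref{Coff} that could grow with $x$ is $x\Gamma^R_{jk}(n_j+n_k)$. But if $\Gamma^R_{jk}\ne0$, positivity gives $\Gamma^R_{jj},\Gamma^R_{kk}>0$, and then $n_j$ and $n_k$ are $O(1/x)$. Every element of $\mathcal V'$ therefore has a limit that stays bounded as $x\to\infty$. It follows that $x\notin\mathcal V'$. We obtain points in the rectangle and weights $q_{b'}$ which satisfy the second of Eqs.~\eqref{weights}, together with
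\begin{equation}
\label{qx}
\sum_{b'}q_{b'}=0,\qquad\sum_{b'}q_{b'}x_{b'}=1 .
\end{equation}

Finally, the golden-rule equation for mode 1 gives $\Tr[\hat n_1\RR\hat X]=-\Gamma_{11}\Tr[\hat n_1\hat X]$ for any traceless diagonal $\hat X$. Here $\Gamma_{11}=x\Gamma^R_{11}+\sum_{\alpha\neq R}\Gamma^\alpha_{11}$. Taking $\hat X=\PP\rh^{(1)}$ and using Eqs.~\eqref{pC} and~\eqref{qx}, we arrive at Eq.~\eqref{XiValue}. Thus $\norm{\hat\Xi}_1\ge\Gamma^L_{11}\Gamma^R_{11}>0$.

\section{Witnesses for interacting networks}
\label{app_interacting}

\subsection{Equilibrium}

We use the standard imaginary-time expansion of the reduced Gibbs state~\cite{Trushechkin}. Measure frequencies from $\mu$, and let $e_m$ be the eigenvalues of $\hat H_S-\mu\hat N_S$. The fermionic coupling $\hat V$ has norm $O(\sqrt\epsilon)$, uniformly in the size of the reservoirs. By H\"older's inequality, the $n$th term of the Dyson series, divided by the uncoupled partition function, is bounded by $(\beta\norm{\hat V})^n/n!$. Odd terms vanish under the partial trace. Therefore $\rh=\rh^{(0)}+\epsilon\rh^{(1)}+O(\epsilon^2)$, where $\rh^{(0)}$ is the Gibbs state of $S$, with partition function $Z$, and
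\begin{align}
\rh^{(1)}&=\hat\delta_L[\JJ_L]+\hat\delta_R[\JJ_R],\notag\\
\hat\delta_\alpha[\JJ]&=\int\dd\omega\,\JJ(\omega)\hat T_\alpha(\omega).
\end{align}
Dropping the label $\alpha$, we have $\hat T=(\hat X-\rh^{(0)}\Tr\hat X)/Z$, with
\begin{align}
X_{mn}=\sum_k\big\{&(1-f)\,s^*_{km}s_{kn}\,I(e_m,e_k+\omega,e_n)\notag\\
&+f\,s_{mk}s^*_{nk}\,I(e_m,e_k-\omega,e_n)\big\}.
\end{align}
The double imaginary-time integral $I$ is the second divided difference of $\ee^{-\beta y}$,
\begin{equation}
I(y_1,y_2,y_3)=\sum_{i}\frac{\ee^{-\beta y_i}}{\prod_{l\ne i}(y_i-y_l)},
\end{equation}
extended by continuity. In particular,
\begin{equation}
I(a,y,a)=\frac{\ee^{-\beta y}-\ee^{-\beta a}}{(y-a)^2}+\frac{\beta\ee^{-\beta a}}{y-a}.
\end{equation}
The function $\hat T(\omega)$ is Hermitian, traceless and real-analytic.

Since $f\ee^{\beta\omega}=1-f$, we may write $\hat X=(1-f)\hat X_++f\hat X_-$, where $\hat X_\pm$ are rational in $\omega$. An off-diagonal element is non-zero only between states of equal particle number, for which $e_m\ne e_n$. Such elements of $\hat X_+$ have only simple poles. The double poles of $\hat X_+$ are
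\begin{equation}
\sum_{k,m}\frac{|s_{km}|^2\ee^{-\beta e_m}}{(\omega-e_m+e_k)^2}\big(\proj k-\proj m\big).
\end{equation}
They cancel in $\Tr\hat X_+$. They cannot cancel in $\Tr[\hat N_S\hat X_+]$, since state $k$ always has one particle fewer than state $m$.

Suppose that $\Tr[\hat N_S\hat T_L]$ were a linear combination of the off-diagonal elements of $\hat T_L$ on some interval. As $\ee^{\beta\omega}$ is not rational, the same relation would hold with $\hat X_+$ in place of $\hat X$. This contradicts the pole structure. Hence there is a smooth real function $u$, supported in an interval where $\JJ_L>0$, such that
\begin{equation}
\QQ\hat\delta_L[u]=0,\qquad\hat\delta_L[u]\neq0 .
\end{equation}

Now choose a compact interval on which $\JJ_R>0$ and which contains no transition frequency $e_m-e_k$. By analyticity, the values of $\hat T_R$ on this interval span the same real space as its values on the entire line. There is thus a smooth real function $v_0$, supported in the interval, with $\hat\delta_R[v_0]=\hat\delta_R[\JJ_R]$. Set $v=\lambda(\JJ_R-v_0)$. Adding $v$ to $\JJ_R$ leaves $\rh^{(1)}$ unchanged and multiplies $\RR_R$ by $1+\lambda$. Both $u$ and $\lambda>0$ can be scaled down at will, so the deformed spectral densities are non-negative.

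The operators $\rh^{(0)}$ and $\QQ\rh^{(1)}$ are the same at all four settings. The weights $p=q=(-1,1)$ therefore satisfy Eq.~\eqref{weights}, and they give $\hat\Xi=\lambda\RR_R\hat\delta_L[u]$. The kernel of $\RR_R$ is spanned by $\rh^{(0)}$, while $\hat\delta_L[u]$ is diagonal, traceless and non-zero. Hence $\hat\Xi\ne0$, which proves Result~2.

\subsection{Weak injection}

To first order in $\eta$, at most one particle leaves $B_L$. Since $S$ and $B_R$ start empty, only the vacuum and the one-particle block $\m h$ of $\hat H_S$ contribute (we measure energies from the vacuum). The response is therefore that of the quadratic network. Its one-particle block is $\partial_\eta\m C$, and its vacuum element is $-\Tr\,\partial_\eta\m C$. The matrix $\epsilon\,\partial_\eta\m C$ obeys Eq.~\eqref{Lyap} with $\m\Gamma=\m\Gamma_R$ and with the sum restricted to $\alpha=L$. Equations~\eqref{Coff} and~\eqref{Cdiag} apply with the same changes.

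Label the levels so that $\Gamma^L_{11}>0$, and take the weights $p_b$ of Appendix~\ref{app_weights}. They annihilate the $O(1/\epsilon)$ part of $\hat\chi$ and the off-diagonal $O(1)$ part. Thus $\sum_bp_b\hat\chi=\hat y+O(\epsilon)$, where $\hat y$ is diagonal, has at most one particle, and has population $\Gamma^L_{11}$ in level 1. Because $B_R$ only removes particles, $\RR_R\hat y$ has population $-\Gamma^R_{11}\Gamma^L_{11}$ in that level.

The elements of $\PP\mathcal M\proj0=\RR_L\proj0$ are linear in the $f_L(E_j)$, so the weights annihilate them too. Equation~\eqref{response} then gives $\PP\LL_R\sum_bp_b\hat\chi'=0$. Consequently,
\begin{align}
K\epsilon\sum_b|p_b|\,\max_b\norm{\hat\chi'-\hat\chi}_1&\ge\Big\lVert\PP\LL_R\sum_bp_b\hat\chi\Big\rVert_1\notag\\
&\ge\epsilon\,\Gamma^L_{11}\Gamma^R_{11}-o(\epsilon),
\end{align}
which proves Result~3.

\section{Error of the Redfield equation}
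\label{app_Redfield}

The exact and Redfield steady states solve Lyapunov equations with the same left-hand side. By Eq.~\eqref{phiTime},
\begin{align}
\m C-\m C_{\rm Red}&=\int_0^\infty\dd t\,\m U(t)\,\m\Delta\,\m U^\dagger(t)+\mathrm{h.c.},\notag\\
\m\Delta&=\int_0^\infty\dd s\,\big[\m U(s)-\ee^{-\ii\m hs}\big]\sum_\alpha k_\alpha(s)\m\Gamma_\alpha .
\end{align}
Duhamel's formula gives
\begin{equation}
\m U(s)-\ee^{-\ii\m hs}=-\frac12\int_0^s\dd s'\,\m U(s')\m\Gamma\ee^{-\ii\m h(s-s')}.
\end{equation}
The modulus $|k_\alpha(s)|$ increases with $\beta_\alpha$, and we write $\bar k(s)$ for its value at the largest one, $\beta$. For any vectors $a$ and $a'$, the Cauchy-Schwarz inequality implies
\begin{equation}
\Big|a^\dagger\sum_\alpha k_\alpha\m\Gamma_\alpha a'\Big|\le\bar k\,\norm{\m\Gamma^{1/2}a}\,\norm{\m\Gamma^{1/2}a'}.
\end{equation}
For a unit vector $w$, put $y(t)=\norm{\m\Gamma^{1/2}\m U^\dagger(t)w}$. Combining the last three equations, we find
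\begin{align}
&|w^\dagger(\m C-\m C_{\rm Red})w|\notag\\
&\quad\le\norm{\m\Gamma}\int_0^\infty\!\dd s\,\bar k(s)\int_0^s\!\dd s'\!\int_0^\infty\!\dd t\,y(t+s')y(t).
\end{align}
Equation~\eqref{escape} states that $\int_0^\infty y^2\dd t=1$, so the innermost integral is at most 1. Equation~\eqref{kernel} then gives the second bound in Eq.~\eqref{steady}.

\section{Error of the Lindblad equation}
\label{app_Lindblad}

Both correlation matrices lie between 0 and 1, so we may assume that $0<\kappa\le1/3$. We may also assume that the network is relaxing. Indeed, this can be arranged by an arbitrarily small change of $\m h$, and both solutions are continuous in $\m h$ at fixed $t$.

\subsection{Notation}

Define two block rows, indexed by $\alpha$ and $\varsigma=\pm$,
\begin{equation}
\m V(\omega)=\big(u_{\alpha\varsigma}(\omega)\m\Gamma_\alpha^{1/2}\big),\qquad\m W=\big(u_{\alpha\varsigma}(\m h)\m\Gamma_\alpha^{1/2}\big),
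\end{equation}
and let $\m\Pi$ project onto the blocks with $\varsigma=+$. Then $\m V\m V^\dagger=\m\Gamma$ and $\m V\m\Pi\m V^\dagger=\sum_\alpha f_\alpha\m\Gamma_\alpha$. For the model~\eqref{PERL}, $\m\Lambda^++\m\Lambda^-=\m W\m W^\dagger$ and $\m\Lambda^+=\m W\m\Pi\m W^\dagger$.

Let $\tilde{\m U}$ and $\tilde{\m G}$ be the propagator and resolvent of $\m h-\frac\ii2\m W\m W^\dagger$. This evolution also relaxes, since $\m W\m W^\dagger$ and $\m\Gamma$ have the same expectation value in any eigenvector of $\m h$. Put $\m F=\m G\m V$, $\tilde{\m F}=\tilde{\m G}\m W$ and
\begin{equation}
\m M_t=\int\frac{\dd\omega}{2\pi}\,\ee^{\ii\omega t}\,\m F\m\Pi\m F^\dagger .
\end{equation}
Equation~\eqref{Ct} becomes
\begin{equation}
\label{CM}
\m C(t)=\m U[\m C(0)+\m M_0]\m U^\dagger+\m M_0-\m U\m M_t-\m M_t^\dagger\m U^\dagger .
\end{equation}
Solving Eq.~\eqref{Ceom} and applying Plancherel's theorem shows that $\m C_{\rm Lin}(t)$ is given by the same formula, with tildes on $\m U$, $\m F$ and $\m M$.

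We use two norms for matrix functions of $\omega$. The first is $\norm{\m X}_2=\norm{\int\frac{\dd\omega}{2\pi}\m X\m X^\dagger}^{1/2}$. The second is $\norm{\m Z}_*=\int\dd s\,\norm{\m z(s)}$, for $\m Z(\omega)=\int\dd s\,\ee^{\ii\omega s}\m z(s)$. The Cauchy-Schwarz and triangle inequalities give
\begin{align}
\label{rules}
\Big\lVert\int\frac{\dd\omega}{2\pi}\ee^{\ii\omega t}\m X_1\m X_2^\dagger\Big\rVert&\le\norm{\m X_1}_2\norm{\m X_2}_2,\notag\\
\norm{\m X\m Z}_2&\le\norm{\m X}_2\sup_\omega\norm{\m Z},\notag\\
\norm{\m Z\m X}_2&\le\norm{\m Z}_*\norm{\m X}_2 .
\end{align}
Since $\norm{\m U(t)}\le1$, Plancherel's theorem also gives, for square-integrable $\m Z$ and any real $t$,
\begin{equation}
\label{ruleG}
\Big\lVert\int\frac{\dd\omega}{2\pi}\ee^{\ii\omega t}\m G\m Z\Big\rVert\le\norm{\m Z}_* .
\end{equation}
The same holds with $\tilde{\m G}$, or with the factors in the opposite order. Finally, Eq.~\eqref{escape} and its analogues state that $\m F$, $\tilde{\m F}$ and $\m G^\dagger\m V$ all have unit norm $\norm{\cdot}_2$.

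\subsection{Divided differences}

For a scalar function $u$ with $u'(\omega)=\int\dd s\,p(s)\ee^{\ii\omega s}$, we use the standard representation
\begin{align}
\m a[u]&=\frac{u(\m h)-u(\omega)}{\omega-\m h}=-\int_0^1\dd\lambda\,u'\big(\lambda\omega+(1-\lambda)\m h\big)\notag\\
&=-\int\dd s\,p(s)\int_0^1\dd\lambda\,\ee^{\ii\lambda\omega s}\,\ee^{\ii(1-\lambda)\m hs}.
\label{divdiff}
\end{align}
It shows that $\norm{\m a[u]}_*\le\int|p|$. For $u=f_\alpha$ this integral equals $\beta_\alpha/4$, by Eq.~\eqref{kernel}. For $u=u_{\alpha\pm}$, changing the integration variable to $f_\alpha$ gives $\int u'^2\dd\omega=\beta_\alpha/8$ and $\int u''^2\dd\omega=\beta_\alpha^3/64$. We now use Carlson's inequality, $\int|p|\le(\int u'^2\int u''^2)^{1/4}$, which follows from Cauchy-Schwarz with the weight $1+s^2/s_0^2$ after optimising $s_0$. In all three cases we obtain
\begin{equation}
\sup_\omega\norm{\m a[u]}\le\norm{\m a[u]}_*\le\beta/4 .
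\end{equation}
Minkowski's inequality, applied to the first line of Eq.~\eqref{divdiff}, also gives $\int\dd\omega\,\m a[u_{\alpha+}]^2\le4\int u_{\alpha+}'^2\dd\omega\le\beta/2$.

Define the block row $\m B=(\m a[u_{\alpha\varsigma}]\m\Gamma_\alpha^{1/2})$ and the matrix $\m R=\m B^\dagger\m W+\m V^\dagger\m B$. By construction,
\begin{equation}
\label{WVB}
\m W=\m V+(\omega-\m h)\m B .
\end{equation}
We have the estimates
\begin{gather}
\label{Bbounds}
\norm{\m B\m W^\dagger}_*,\ \norm{\m B\m V^\dagger}_*,\ \norm{\m B\m\Pi\m V^\dagger}_*\le\kappa/2,\notag\\
\norm{\m B\m\Pi}_2^2\le\kappa/4\pi,\qquad\sup_\omega\norm{\m R}\le\kappa .
\end{gather}
The first follows from $\m B\m W^\dagger=\sum_{\alpha\varsigma}\m a[u_{\alpha\varsigma}]\m\Gamma_\alpha u_{\alpha\varsigma}(\m h)$. For the second and third, use $u(\omega)\m a[u]=\m a[u^2]-u(\m h)\m a[u]$, and note that the terms $\m a[u^2]$ cancel in the sum over $\varsigma$. The fourth follows from $\m a\m\Gamma_\alpha\m a\le\norm{\m\Gamma_\alpha}\m a^2$. For the last, use $\norm{\m B}^2\le\beta\kappa/8$, $\norm{\m W}^2\le2\kappa/\beta$ and $\norm{\m V}^2\le\kappa/\beta$.

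\subsection{Comparison of the two evolutions}

Let $\m S=1-\frac\ii2\m W^\dagger\tilde{\m F}$. Away from the eigenvalues of $\m h$, this is the inverse of $1+\frac\ii2\m W^\dagger(\omega-\m h)^{-1}\m W$, so $\norm{\m S}\le1$. The definition of $\tilde{\m G}$ gives $(\omega-\m h)\tilde{\m F}=\m W\m S$. Together with Eq.~\eqref{WVB}, this implies
\begin{align}
(\omega-\m h)(\tilde{\m F}-\m B\m S)&=\m V\m S,\notag\\
\m V^\dagger(\tilde{\m F}-\m B\m S)&=\m W^\dagger\tilde{\m F}-\m R\m S .
\end{align}
Multiply the second line by $\frac\ii2\m V$, add it to the first, and apply $\m G$. The result is $\tilde{\m F}-\m B\m S=\m F(1-\frac\ii2\m R\m S)$, or equivalently
\begin{equation}
\tilde{\m F}=\m F+\m B+\m D,\quad\m D=-\tfrac\ii2\big(\m F\m R\m S+\m B\m W^\dagger\tilde{\m F}\big).
\end{equation}
Equations~\eqref{rules} and~\eqref{Bbounds} give $\norm{\m D}_2\le3\kappa/4$. Now write
\begin{align}
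\tilde{\m F}\m\Pi\tilde{\m F}^\dagger-\m F\m\Pi\m F^\dagger={}&\m D\m\Pi\tilde{\m F}^\dagger+(\tilde{\m F}-\m D)\m\Pi\m D^\dagger+\m B\m\Pi\m B^\dagger\notag\\
&+\big(\m G\,\m V\m\Pi\m B^\dagger+\mathrm{h.c.}\big).
\end{align}
We bound the integrals of the first line by Eq.~\eqref{rules}, and those of the second by Eq.~\eqref{ruleG}. For $\kappa\le1/3$ and all $t$, this yields
\begin{equation}
\label{dM}
\norm{\tilde{\m M}_t-\m M_t}\le\frac{3\kappa}4\Big(2+\frac{3\kappa}4\Big)+\frac\kappa{4\pi}+\kappa\le3\kappa .
\end{equation}
Since $\m M_0$ and $\tilde{\m M}_0$ are the stationary correlation matrices, this proves the first bound in Eq.~\eqref{steady}.

It remains to compare the propagators. Equation~\eqref{WVB} gives $\m W\m W^\dagger-\m\Gamma=\m W\m B^\dagger(\omega-\m h)+(\omega-\m h)\m B\m V^\dagger$. We insert this into the resolvent identity $\tilde{\m G}-\m G=-\frac\ii2\tilde{\m G}(\m W\m W^\dagger-\m\Gamma)\m G$. Using $(\omega-\m h)\m G=1-\frac\ii2\m V\m V^\dagger\m G$ and $\tilde{\m G}(\omega-\m h)=1-\frac\ii2\tilde{\m F}\m W^\dagger$, we obtain
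\begin{equation}
\tilde{\m G}-\m G=-\tfrac\ii2\big(\tilde{\m G}\m W\m B^\dagger+\m B\m V^\dagger\m G\big)-\tfrac14\tilde{\m F}\m R^\dagger\m V^\dagger\m G .
\end{equation}
For $t>0$ we have $\tilde{\m U}-\m U=\ii\int\frac{\dd\omega}{2\pi}\ee^{-\ii\omega t}(\tilde{\m G}-\m G)$. By Eqs.~\eqref{rules}, \eqref{ruleG} and~\eqref{Bbounds}, each of the three terms contributes at most $\kappa/4$. Hence
\begin{equation}
\label{dU}
\norm{\tilde{\m U}(t)-\m U(t)}\le3\kappa/4 .
\end{equation}

The matrices $\m U$, $\m M_t$ and $\m C(0)$, and their counterparts with tildes, all have norm at most 1. Substituting Eqs.~\eqref{dM} and~\eqref{dU} into Eq.~\eqref{CM} therefore gives
\begin{equation}
\norm{\m C_{\rm Lin}(t)-\m C(t)}\le6\times\frac{3\kappa}4+4\times3\kappa<17\kappa,
\end{equation}
which completes the proof of Result~4.

\end{document}
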